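\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{The size of the centralizer in the Deligne-Simpson problem for zero index of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{exa}[tm]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\begin{document}
\maketitle

\begin{abstract}
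The {\em weak Deligne-Simpson problem} asks for which conjugacy classes of $n\times n$-matrices there is a tuple of matrices from these classes, with sum $0$ or with product $I$, whose centralizer is trivial. Suppose that the dimensions of the classes add up to $2n^2$. Let $l$ be the greatest integer such that the tuple of classes is the $l$-fold multiple of a tuple satisfying the trace (resp.\ determinant) condition. Kostov proved that for $l>1$ the centralizer is never trivial.

We prove that its dimension is always at least $l$. Under Kostov's conditions on the Jordan normal forms the minimum equals $l$ for all eigenvalues, and the least dimension of an irreducible component of the variety of solutions equals $n^2+l$. When these conditions fail, the bound on the centralizer holds for every index of rigidity.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\cC=(C_1,\ldots ,C_{p+1})$ be a tuple of conjugacy classes in $gl(n,\C)$ (the {\em additive} case) or in $GL(n,\C)$ (the {\em multiplicative} case). A {\em solution} for $\cC$ is a tuple of matrices $A_j\in C_j$ with
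\begin{equation}\label{add}
A_1+\ldots +A_{p+1}=0,
\end{equation}
resp.\ of matrices $M_j\in C_j$ with
\begin{equation}\label{mult}
M_1\ldots M_{p+1}=I.
\end{equation}
The $A_j$ can be viewed as the residua of a Fuchsian system on the Riemann sphere, and the $M_j$ as the monodromy operators of a regular one. We write $\cV(\cC)$ for the variety of all solutions. The {\em centralizer} $\cZ$ of a tuple is the algebra of all $n\times n$-matrices commuting with its members.

The {\em Deligne-Simpson problem (DSP)} is to decide whether $\cV(\cC)$ contains an irreducible tuple. Its {\em weak} version is to decide whether it contains a tuple with $\dim \cZ=1$. In \cite{Ko1} Kostov found an obstruction to the weak version when the dimensions of the classes add up to $2n^2$: if a certain divisibility index $l$ of $\cC$ exceeds $1$, then $\dim \cZ\geq 2$ for every solution. Here we find the exact size of this obstruction. Under the hypotheses of \cite{Ko1}, the least value of $\dim\cZ$ is $l$, whatever the eigenvalues are.

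The model for this statement is a pair of commuting $l\times l$-matrices. Such a pair is a limit of diagonalizable ones \cite{MT}, so its centralizer has dimension at least $l$. A similar argument treats the four basic cases of \cite{Ko1}. It cannot treat the general case, because for special eigenvalues even a solution with $\dim \cZ=l$ need not be a limit of direct sums of $l$ smaller solutions (Example~\ref{example}). The additional ingredient is Lemma~\ref{resonant}. It shows that whenever the size of a solution cannot be reduced by a reflection, the equations fail to be independent by the required amount.

\section{Definitions and known facts}

\subsection{The quantities $\kappa$ and $l$; good tuples}

We always assume the necessary condition
\begin{equation}\label{trace}
\sum _j{\rm tr}\,C_j=0,\quad {\rm resp.}\quad \prod _j\det C_j=1.
\end{equation}
The {\em index of rigidity} of $\cC$ is $\kappa =2n^2-\sum _j\dim C_j$. Let $n-r_j$ be the greatest number of Jordan blocks of $C_j$ that share an eigenvalue, and put $n_1=\sum _jr_j-n$. Consider the conditions
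\[ (\beta _n):\ \ n_1\geq r_j\ \ {\rm for\ all\ }j,\qquad \qquad (\omega _n):\ \ n_1\geq n.\]
Kostov's construction $\Psi$ is defined when $n>1$, $(\beta _n)$ holds and $(\omega _n)$ fails. In each class one selects an eigenvalue with $n-r_j$ Jordan blocks and shortens by one the $n-n_1$ smallest of these blocks. The result is a tuple of Jordan normal forms of size $n_1$.

\begin{defi}
{\em The tuple $\cC$ is {\em good} if the iteration of $\Psi$, continued as long as possible, ends at a size $n'$ such that $n'=1$ or $(\omega _{n'})$ holds. Zero iterations are allowed.}
\end{defi}

Being good depends only on the Jordan normal forms. By a theorem of Kostov it is the criterion for the solvability of the DSP with generic eigenvalues, see \cite[Subsection 2.2]{Ko1} and \cite{Ko2}.

\begin{defi}
{\em Let $d$ be the greatest common divisor of the numbers of Jordan blocks of a given size and a given eigenvalue in a given class $C_j$. If $k$ divides $d$, let $\cC/k$ be the tuple of classes of size $n/k$ obtained by dividing all these numbers by $k$. We denote by $l$ the greatest divisor $k$ of $d$ for which $\cC/k$ satisfies (\ref{trace}).}
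\end{defi}

In the additive case $l=d$. In the multiplicative case the product $\xi$ of the determinants of the classes of $\cC/d$ is a $d$-th root of unity, and $l$ equals $d$ divided by the order of $\xi$. Thus $l>1$ exactly when $\xi$ is not a primitive $d$-th root of unity. For diagonalizable classes our $l$ is the one of \cite{Ko1}.

\subsection{Earlier results}

In this notation the main theorem of \cite[Subsection 3.4]{Ko1} amounts to the following.

\begin{tm}\label{kostov}
{\em (Kostov)} If $\cC$ is good, $\kappa =0$ and $l>1$, then no solution has a trivial centralizer.
\end{tm}

Kostov also proved the existence of solutions with trivial centralizer in the multiplicative case when $\xi$ is primitive, see \cite[Subsection 3.1]{Ko1}.

The DSP itself has been solved since then. The additive case is due to Crawley-Boevey \cite{CB3}. In the multiplicative case the sufficiency of the analogous criterion was proved by Crawley-Boevey and Shaw \cite{CBS}. Its necessity was proved by Crawley-Boevey and Hubery \cite{CBHu} and by Shu \cite{Sh}; see also \cite{He}. We recall the criterion in Theorem~\ref{known}.

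In the basic cases with $\kappa =0$ the moduli space of semisimple solutions is an $l$-th symmetric power, see \cite{CB2} and \cite{Sh}. The algebras governing these cases in the multiplicative version are studied in \cite{EOR}. A related fact is that semistable sheaves on a K3 surface whose Mukai vector is $l$ times a primitive isotropic one form a stack of dimension $l$, see \cite[Lemma 1.8]{Yo}.

Results on irreducible or semisimple solutions give no lower bound for $\dim \cZ$, since a non-split extension has a smaller centralizer than the corresponding direct sum. We know of no earlier determination of the least value of $\dim\cZ$ for arbitrary eigenvalues.

\section{The basic result}

\subsection{Formulation}

Both theorems below concern the additive and the multiplicative case. Nothing is assumed about the eigenvalues except (\ref{trace}).

\begin{tm}\label{main}
Let $\cC$ be good and let $\kappa =0$. Then $\cV(\cC)$ is not empty, and

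1) the least dimension of the centralizer of a solution is $l$;

2) the least dimension of an irreducible component of $\cV(\cC)$ is $n^2+l$.

\noindent The minimum in 1) is attained at a direct sum of $l$ solutions for $\cC/l$.
\end{tm}

The lower bounds hold more generally. For $l\geq 3$ let $K_l$ be the $l$-dimensional algebra of triangular arrays $\left(\begin{smallmatrix}s&w\\0&t\end{smallmatrix}\right)$ with $s,t\in \C$ and $w\in \C^{l-2}$.

\begin{tm}\label{bound}
Suppose that $\kappa \geq 0$ or that $\cC$ is not good. Then:

1) Every irreducible component of $\cV(\cC)$ has dimension at least $n^2-\kappa +l$.

2) If a tuple of matrices from the closures of the classes $C_j$ satisfies (\ref{add}), resp.\ (\ref{mult}), then $\dim \cZ\geq l$.

3) If equality holds in 2), then $\cZ$ is commutative or isomorphic to $K_l$.
\end{tm}

\begin{rem}
{\em 1) A count of equations predicts the dimension $n^2-\kappa +1$. So every component exceeds the prediction by at least $l-1$.

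2) The good tuples with $\kappa <0$ have to be excluded. If such a tuple is diagonalizable and $\cC/l$ has generic eigenvalues, then Theorem~\ref{known} gives irreducible solutions, however large $l$ is.

3) For tuples that are not good we prove only the lower bounds. We do not determine the exact minimum for them.}
\end{rem}

{\bf Plan of the proofs.} In the next two subsections we recall how solutions are turned into modules over a quiver, and how reflections change the size of a module. Theorem~\ref{bound} is proved in Section~\ref{secbound} by reducing the size as long as possible. The reduction stops either at a vertex where no reflection applies, or in one of the four cases A)--D) of \cite{Ko1}. These four cases are treated together in Section~\ref{secaffine}. There we use the known solution of the DSP, so our argument is not an independent proof of Theorem~\ref{kostov}. In Section~\ref{secsharp} we run the reflections in the opposite direction and prove Theorem~\ref{main}.

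\subsection{Solutions as modules}

The dictionary of this subsection comes from \cite{CB3} and \cite{CBS}.

List the roots $\xi _{j,1},\ldots ,\xi _{j,w_j}$ of the minimal polynomial of $C_j$, with multiplicities. For $L\in C_j$ put
\[ \alpha _{j,k}=\rk (L-\xi _{j,1})\ldots (L-\xi _{j,k}),\qquad \alpha _{j,0}=n,\qquad \alpha _{j,w_j}=0.\]
Call the differences $\alpha _{j,k-1}-\alpha _{j,k}$ the {\em steps}. If $\xi _{j,k}$ is the $s$-th occurrence of an eigenvalue, then the $k$-th step is the number of its Jordan blocks of size at least $s$. We order the roots so that the steps do not increase with $k$. Then $\alpha _{j,1}=r_j$.

Let $Q$ be the star-shaped quiver with central vertex $0=[j,0]$, further vertices $[j,k]$ for $1\leq k<w_j$, and arrows $a_{j,k}:[j,k]\rightarrow [j,k-1]$. We write $h(a)$ and $t(a)$ for the head and the tail of an arrow. The numbers $\alpha _{j,k}$ form a vector $\alpha$ in the lattice with basis $e_v$, where $v$ runs over the vertices. On this lattice put
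\[ \gamma \cdot \gamma '=\sum _v\gamma _v\gamma '_v,\qquad
(\gamma ,\gamma ')=2\gamma \cdot \gamma '-\sum _a(\gamma _{h(a)}\gamma '_{t(a)}+\gamma _{t(a)}\gamma '_{h(a)}),\]
\[ \pi (\gamma )=1-(\gamma ,\gamma )/2,\qquad s_v\gamma =\gamma -(\gamma ,e_v)e_v.\]
The form $(\ ,\ )$ is positive definite on the vectors with $\gamma _0=0$. A reflection $s_v$ with $v\neq 0$ interchanges two consecutive steps on a leg.

The {\em real roots} are the images of the $e_v$ under products of reflections. The {\em imaginary roots} are, up to sign, the images of the non-zero vectors $\gamma \geq 0$ with connected support and with $(\gamma ,e_v)\leq 0$ for all $v$. Every root has connected support and coordinates of one sign. The reflection $s_v$ permutes the positive roots other than $e_v$.

\begin{lm}\label{fund}
Let $\gamma \geq 0$ be a non-zero vector with $(\gamma ,e_v)\leq 0$ for all $v$. Then $\gamma$ is a root and $(\gamma ,\gamma )\leq 0$. If $(\gamma ,\gamma )=0$, then the support of $\gamma$ is of type $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and $\gamma$ is a multiple of its minimal imaginary root $\delta$.
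\end{lm}

{\em Proof:} The restriction $\gamma '$ of $\gamma$ to a connected component of its support has $(\gamma ',\gamma ')=(\gamma ,\gamma ')\leq 0$. So every component contains $0$, and the support is connected. If $(\gamma ,\gamma )=0$, then $(\gamma ,e_v)=0$ on the support. A connected graph with a positive radical vector is an extended Dynkin diagram, and the four listed ones are those contained in a star. \eop

These four diagrams correspond to the cases A)--D) of \cite{Ko1}.

\begin{lm}\label{root}
One has $(\alpha ,\alpha )=\kappa$, and $(\alpha ,e_v)\leq 0$ for $v\neq 0$. The greatest common divisor of the coordinates of $\alpha$ is $d$. The tuple $\cC$ is good if and only if $\alpha$ is a root.
\end{lm}

{\em Proof:} The number $n^2-\dim C_j$ is the sum of the squares of the steps on the $j$-th leg. This and the description of the steps give the first three claims.

The central coordinate of $s_0\alpha$ is $n_1$. If $n=1$ or $(\omega _n)$ holds, then $\cC$ is good and $\alpha$ is a root. Let $n>1$ and $n_1<n$. The first step of $s_0\alpha$ on the $j$-th leg is $n_1-r_j$.

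If $(\beta _n)$ holds, then sorting the steps of $s_0\alpha$ gives the vector of the tuple produced by $\Psi$, see \cite[Subsection 3.3]{Ko1}. We conclude by induction on $n$.

If $(\beta _n)$ fails, then $\cC$ is not good. Suppose that $\alpha$ is a root. Then $s_0\alpha$ is a positive root. One has $n_1>0$, for otherwise $s_0\alpha$ would be supported on one leg $j$ and one would get $r_j=n$. Moving a negative step to the end of its leg now gives a root with coordinates of both signs, which is impossible. \eop

Fix a number $\lambda _v\in \C$, resp.\ $q_v\in \C^*$, for each vertex. Put $\chi (\gamma )=\sum \lambda _v\gamma _v$, resp.\ $\chi (\gamma )=\prod q_v^{\gamma _v}$. Call $\gamma$ {\em balanced} if $\chi (\gamma )=0$, resp.\ $\chi (\gamma )=1$.

\begin{defi}
{\em A {\em $\chi$-module} $X$ consists of finite-dimensional spaces $X_v$ and of linear maps $a:X_{t(a)}\rightarrow X_{h(a)}$, $a^*:X_{h(a)}\rightarrow X_{t(a)}$ such that at each vertex $v$
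\begin{equation}\label{rel}
\sum _{h(a)=v}aa^*-\sum _{t(a)=v}a^*a=\lambda _v,\quad {\rm resp.}\quad
\prod _{h(a)=v}(1+aa^*)\prod _{t(a)=v}(1+a^*a)^{-1}=q_v.
\end{equation}
In the second case all $1+aa^*$ must be invertible, and the factors at the central vertex are ordered by $j$.}
\end{defi}

These are the modules over the deformed \cite{CBHo}, resp.\ multiplicative \cite{CBS}, preprojective algebra. We write $\dv X$ for the dimension vector, and $\Rep (\gamma )$ for the variety of module structures on the spaces $\C^{\gamma _v}$. The traces of the left-hand sides of (\ref{rel}) add up to $0$ identically, resp.\ their determinants have product $1$. Hence $\dv X$ is balanced.

To the tuple $\cC$ we attach the parameters
\[ \lambda _0=-\sum _j\xi _{j,1},\ \ \lambda _{j,k}=\xi _{j,k}-\xi _{j,k+1},\qquad {\rm resp.}\qquad
q_0=\prod _j\xi _{j,1}^{-1},\ \ q_{j,k}=\xi _{j,k}/\xi _{j,k+1}.\]
Then $\alpha /k$ is balanced exactly when $\cC/k$ satisfies (\ref{trace}). So $l$ is the greatest integer for which $\alpha /l$ is integral and balanced. Call a module {\em strict} if all the maps $a$ are injective and all the maps $a^*$ are surjective.

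\begin{lm}\label{dict}
1) The strict modules form an open subset of $\Rep (\alpha )$. It is a principal bundle over $\cV(\cC)$ with group $\prod _{v\neq 0}GL(\alpha _v)$, and on it $\End X=\cZ$.

2) For every tuple as in part 2) of Theorem~\ref{bound} there is a module $X$ of dimension $\alpha$ such that $\End X$ is a subalgebra of $\cZ$.

3) A module is strict if none of its non-zero submodules and quotients vanishes at the vertex $0$. The simple modules of dimension $\alpha$ correspond to the irreducible solutions.
\end{lm}

{\em Proof:} Let $L_j$ stand for $A_j$ or $M_j$. Suppose given flags $\C^n=X_{j,0}\supset \ldots \supset X_{j,w_j}=0$, of dimensions $\alpha _{j,k}$, with $(L_j-\xi _{j,k})X_{j,k-1}\subset X_{j,k}$. Let $a_{j,k}$ be the inclusion, and let $a_{j,k}^*$ be the restriction of $A_j-\xi _{j,k}$, resp.\ of $\xi _{j,k}^{-1}M_j-1$. This is a module, and its endomorphisms are the elements of $\cZ$ preserving the flags.

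For $L_j\in C_j$ there is exactly one such flag, formed by the images of the partial products, and the module is strict. Conversely, a strict module arises in this way from $A_j=\xi _{j,1}+a_{j,1}a_{j,1}^*$, resp.\ $M_j=\xi _{j,1}(1+a_{j,1}a_{j,1}^*)$. This gives 1). Flag varieties are compact, so the matrices admitting a flag as above form a closed set. This gives 2).

If $a_{j,k}z=0$, then by (\ref{rel}) the vectors $z$, $a^*_{j,k+1}z$, $a^*_{j,k+2}a^*_{j,k+1}z,\ldots$ span a submodule vanishing at $0$. The dual argument applies to the cokernels of the maps $a^*$. This proves the first claim of 3); in particular, simple modules of dimension $\alpha$ are strict. An invariant subspace of a solution defines a submodule by intersection with the flags. A submodule of a strict module is zero, resp.\ everything, as soon as it is so at the vertex $0$. This proves the second claim. \eop

We use the following known results. Here $\hom$ denotes $\dim \Hom$.

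\begin{tm}\label{known}
1) {\em (\cite[Proposition 2.6]{CBK}, \cite[Theorem 1.6]{CBS})} For any two $\chi$-modules
\begin{equation}\label{ext}
\dim \Ext ^1(X,Y)=\hom (X,Y)+\hom (Y,X)-(\dv X,\dv Y).
\end{equation}

2) {\em (\cite[Theorem 1.2]{CB1}, \cite[Theorem 1.8]{CBS})} The dimension vector of a simple module is a root.

3) {\em (\cite[Theorem 1]{CB3}, \cite[Theorem 1.1]{CBS}, \cite[Theorem 1.1]{CBHu})} There is an irreducible solution for $\cC$ if and only if $\alpha$ is a balanced root and $\pi (\alpha )>\sum \pi (\gamma ^i)$ for every decomposition $\alpha =\sum \gamma ^i$ into two or more balanced positive roots.
\end{tm}

Let $X'$, $X''$ be modules of dimensions $\gamma '$, $\gamma ''$. Consider the block upper-triangular modules with submodule $X'$ and quotient $X''$. Their off-diagonal blocks form a vector space $W(X'',X')$, and there is an exact sequence
\[ 0\rightarrow \Hom (X'',X')\rightarrow \bigoplus _v\Hom _{\C}(X''_v,X'_v)\rightarrow W(X'',X')\rightarrow \Ext ^1(X'',X')\rightarrow 0.\]
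By (\ref{ext}),
\begin{equation}\label{cocycles}
\dim W(X'',X')=\gamma '\cdot \gamma ''-(\gamma ',\gamma '')+\hom (X',X'').
\end{equation}

\begin{defi}
{\em The {\em excess} of a module $X\neq 0$ of dimension $\gamma$ is
\[ \ex X=\dim _X\Rep (\gamma )-\gamma \cdot \gamma +(\gamma ,\gamma ),\]
where $\dim _X$ denotes the local dimension at $X$.}
\end{defi}

By Lemma~\ref{dict}, the local dimension of $\cV(\cC)$ at the solution given by a strict module $X$ is
\begin{equation}\label{locdim}
n^2-\kappa +\ex X.
\end{equation}

\begin{lm}\label{excess}
One has $1\leq \ex X\leq \dim \End X$.
\end{lm}

{\em Proof:} The maps $a$, $a^*$ range over an open subset of a space of dimension $2\gamma \cdot \gamma -(\gamma ,\gamma )$. By the trace (resp.\ determinant) identity, the left-hand sides of (\ref{rel}) map it to a variety of dimension $\gamma \cdot \gamma -1$. Since $\Rep (\gamma )$ is a fibre, $\ex X\geq 1$. The tangent space to $\Rep (\gamma )$ at $X$ is contained in $W(X,X)$, so (\ref{cocycles}) gives the second inequality. \eop

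\subsection{Reflections}\label{secrefl}

We recall the reflection functors of \cite{CBHo} and \cite{CBS} in a form which allows $\lambda _v=0$, resp.\ $q_v=1$. For this form see \cite{BK}, \cite{CBK} and \cite{Ya}.

Fix a vertex $v$. The category of modules and the varieties $\Rep (\gamma )$ do not depend on the orientation of $Q$ or on the order of the factors. In the additive case one changes signs; for the multiplicative case see \cite[Theorem 1.4 and Section 2]{CBS}. So assume that all arrows $a_1,\ldots ,a_s$ incident to $v$ end at $v$. Put $X_\oplus =\bigoplus _iX_{t(a_i)}$ and define
\[ y:X_v\rightarrow X_\oplus ,\qquad x:X_\oplus \rightarrow X_v\]
as follows. The components of $y$ are $y_i=a_i^*$. Those of $x$ are $x_i=a_i$, resp.\ $x_i=g_ia_i$, where $g_i=(1+a_1a_1^*)\ldots (1+a_{i-1}a_{i-1}^*)$. The relation at $v$ becomes
\begin{equation}\label{xy}
xy=\tau ,\qquad {\rm where}\quad \tau =\lambda _v,\quad {\rm resp.}\quad \tau =q_v-1.
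\end{equation}

In the multiplicative case $g_i=1+\sum _{k<i}x_ky_k$. Hence $(x,y)$ can replace the maps $a_i$, $a_i^*$ as coordinates. The invertibility conditions say that the leading principal block minors of $1+yx$ are non-zero.

The relations at the other vertices involve $x$ and $y$ only through $yx$. Indeed, in the additive case $a_i^*a_i$ is the $i$-th diagonal block of $yx$. In the multiplicative case $1+a_i^*a_i=1+y_ig_i^{-1}x_i$ is the $i$-th pivot in the block Gauss decomposition of $1+yx$.

Suppose that $y$ is injective. Define $F_vX$ by replacing $X_v$ with $\Coker y$, the map $x$ with the projection $x'$, and the map $y$ with the map $y'$ determined by
\[ y'x'=c\,(yx-\tau ),\qquad {\rm where}\quad c=1,\quad {\rm resp.}\quad c=q_v^{-1}.\]

\begin{lm}\label{refl}
The functor $F_v$ is an equivalence from the $\chi$-modules with $y$ injective to the $(\chi \circ s_v)$-modules with $x$ surjective. It acts on dimension vectors as $s_v$ and preserves the excess. If $\tau \neq 0$, it is an equivalence of the whole module categories.
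\end{lm}

{\em Proof:} One has $x'y'=-c\tau$, which is (\ref{xy}) for the new parameters. Further, $y'x'=yx-\lambda _v$, resp.\ $1+y'x'=q_v^{-1}(1+yx)$. So the parameter at each neighbour $u$ of $v$ becomes $\lambda _u+\lambda _v$, resp.\ $q_uq_v$, as required. The inverse functor takes $X_v=\Ker x'$, with $y$ the inclusion and $yx=c^{-1}y'x'+\tau$.

Consider the variety of the following data: the maps not incident to $v$, an operator $N$ on $X_\oplus$, and a subspace $U\subset X_\oplus$ of dimension $\dim X_v$. We require that $\Ima N\subset U\subset \Ker (N-\tau )$, and that the invertibility conditions and the relations away from $v$ hold with $yx=N$. A choice of a basis of $U$ gives a module with $y$ injective. A choice of a basis of $X_\oplus /U$ gives its reflection. So the two open sets of modules are principal bundles over this variety, with groups $GL(U)$ and $GL(X_\oplus /U)$. Hence the excess is preserved.

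If $\tau \neq 0$, then $y$ is injective and $x$ is surjective by (\ref{xy}). \eop

\section{Proof of Theorem~\protect\ref{bound}}\label{secbound}

\subsection{Reduction to two statements}

The following lemma and proposition describe the places where the reduction of the size stops. They are proved in Subsection~\ref{secresonant} and in Section~\ref{secaffine}.

\begin{lm}\label{resonant}
Let $X$ be a module whose dimension $\gamma$ is not a multiple of $e_v$, and let $m=(\gamma ,e_v)>0$. Suppose that at the vertex $v$ both $b_1=\dim \Ker y$ and $b_2=\dim \Coker x$ are positive. Then $b_1+b_2\geq m$ and $\ex X\geq m$.
\end{lm}

\begin{prop}\label{affine}
Let $Q$ be of type $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. Suppose that some positive multiple of $\delta$ is balanced, and let $\beta$ be the least such multiple.

1) There are infinitely many non-isomorphic simple modules of dimension $\beta$.

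2) For each $l\geq 1$ the direct sums of $l$ such modules are dense in $\Rep (l\beta )$, and every module of dimension $l\beta$ has excess $l$.
\end{prop}

\begin{prop}\label{modules}
Let $\chi$ be arbitrary and let $X\neq 0$ be a module of dimension $\gamma$. Suppose that $(\gamma ,\gamma )\geq 0$ or that $\gamma$ is not a root. Let $l$ be the greatest integer for which $\gamma /l$ is integral and balanced. Then
\[ \dim \End X\geq \ex X\geq l.\]
If $\dim \End X=l$, then $\End X$ is commutative or isomorphic to $K_l$.
\end{prop}

{\em Proof:} The first inequality is in Lemma~\ref{excess}. For the rest we use induction on $\sum \gamma _v$, for all $\chi$ at once.

$1^0$. Suppose that $(\gamma ,e_v)\leq 0$ for all $v$. By Lemma~\ref{fund} and the hypothesis, $(\gamma ,\gamma )=0$. Proposition~\ref{affine} applies to the support of $\gamma$, and $\gamma =l\beta$. So $\ex X=l$.

The modules whose endomorphism algebra contains a commutative subalgebra of dimension $l$ form a closed set, because Grassmannians are compact. This set contains all direct sums of $l$ non-zero modules, hence it contains $X$. So $\End X$ is commutative if its dimension is $l$.

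$2^0$. From now on let $m=(\gamma ,e_v)>0$ for some $v$. Since $l$ divides $\gamma$, one has $m\geq l$.

If $y$ is injective, apply $F_v$. If $x$ is surjective, apply the inverse functor. The new module has the smaller dimension $s_v\gamma$. By Lemma~\ref{refl} it has the same excess and the same endomorphism algebra. The hypothesis on $\gamma$ and the number $l$ are also preserved, so the induction applies.

$3^0$. Suppose that $\gamma =ke_v$. Then $\tau =0$, so $l=k$. The variety $\Rep (\gamma )$ is a point, and $\ex X=\dim \End X=k^2$. This is at least $l$, with equality only if $\End X=\C$.

$4^0$. In the remaining case Lemma~\ref{resonant} gives $\ex X\geq m\geq l$.

Let $\dim \End X=l$. Every linear map $\Coker x\rightarrow \Ker y$, extended by zero at the other vertices, is an endomorphism of $X$. These endomorphisms form a space $J$ which does not contain the identity. Hence
\[ l-1\geq \dim J=b_1b_2\geq b_1+b_2-1\geq l-1.\]
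So $\End X=\C\oplus J$, and $b_1=1$ or $b_2=1$. If $\Ker y\subset \Ima x$, then $J^2=0$ and the algebra is commutative.

Otherwise let, say, $b_1=1$, and let $z$ span $\Ker y$. The elements of $J$ are the maps $z\otimes f$ with $f\in (\Coker x)^*$, and $(z\otimes f)(z\otimes f')=f(z)\,z\otimes f'$. Thus $J=\C e\oplus J_0$, where $J_0$ is given by $f(z)=0$ and $e$ is an idempotent. One has $\dim J_0=l-2$ and $J_0^2=0$, while $e\varphi =\varphi$ and $\varphi e=0$ for $\varphi \in J_0$. So the algebra is $K_l$ if $l\geq 3$, and is commutative if $l=2$. The case $b_2=1$ gives the opposite algebra, which is isomorphic to this one. \eop

By Lemma~\ref{root}, the vector $\alpha$ of a tuple as in Theorem~\ref{bound} satisfies the hypothesis of Proposition~\ref{modules}. Part 1) of the theorem follows from (\ref{locdim}), applied at a point lying on only one component. Parts 2) and 3) follow from part 2) of Lemma~\ref{dict}. \eop

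\subsection{Proof of Lemma~\protect\ref{resonant}}\label{secresonant}

$1^0$. As $y$ is not injective, (\ref{xy}) gives $\tau =0$ and $xy=0$. Put $k=\gamma _v$ and $h=\dim X_\oplus =2k-m$. The inclusion $\Ima y\subset \Ker x$ gives $k-b_1\leq k-m+b_2$, i.e.\ $b_1+b_2\geq m$.

For $m=1$ the second claim is in Lemma~\ref{excess}. Let $m\geq 2$. Choose integers $m_1$, $m_2$ with
\[ 1\leq m_1\leq b_1,\qquad 1\leq m_2\leq b_2,\qquad m_1+m_2=m.\]

$2^0$. We place our pair of maps in a component of the variety of complexes (cf.\ \cite{DS}) whose codimension is less than the number $k^2$ of its equations. Let $K$ be the set of all pairs $(x,y)$ for which there is a subspace $U\subset X_\oplus$ of dimension $k-m_1$ with $\Ima y\subset U\subset \Ker x$. Our pair lies in $K$, because
\[ k-b_1\leq k-m_1=k-m+m_2\leq k-m+b_2.\]
The triples $(x,y,U)$ form a vector bundle of rank $kh$ over a Grassmannian of dimension $(k-m_1)(k-m_2)$. For a general triple $U=\Ima y$. Hence $K$ is closed and irreducible, and its codimension in the space of all pairs is
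\[ kh-(k-m_1)(k-m_2)=k^2-m_1m_2.\]

$3^0$. Let $\Omega$ be the product of $K$ with the space of the maps not incident to $v$. In the multiplicative case we keep only the open part where the invertibility conditions hold. The variety $\Omega$ is irreducible, contains $X$, and has dimension
\[ 2\gamma \cdot \gamma -(\gamma ,\gamma )-k^2+m_1m_2.\]
The relation at $v$ holds identically on $\Omega$. So the left-hand sides of the other relations have total trace $0$, resp.\ total determinant $1$. Since $\gamma \neq ke_v$, they map $\Omega$ to a variety of dimension $\gamma \cdot \gamma -k^2-1$.

The fibre through $X$ lies in $\Rep (\gamma )$. Its dimension at $X$ is at least $\gamma \cdot \gamma -(\gamma ,\gamma )+1+m_1m_2$. Thus $\ex X\geq 1+m_1m_2\geq m_1+m_2=m$. \eop

\section{Cases A)--D)}\label{secaffine}

In this section we prove Proposition~\ref{affine}. Note that $(\beta ,\gamma )=0$ for all $\gamma$.

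\subsection{The simple modules}

The parameters $\chi$ come from suitable numbers $\xi _{j,k}$. On each leg the steps of a multiple of $\delta$ are all equal. Hence every vector $k\beta$ is the vector $\alpha$ of a tuple of conjugacy classes, and Lemma~\ref{dict} and Theorem~\ref{known} apply to it.

The roots of $Q$ are the real ones, with $\pi =0$, and the non-zero multiples of $\delta$, with $\pi =1$. For $k\geq 2$ the decomposition $k\beta =\beta +\ldots +\beta$ shows that there is no simple module of dimension $k\beta$. A decomposition of $\beta$ into two or more balanced positive roots involves only real roots, so simple modules of dimension $\beta$ exist. Every other simple module has a real root as its dimension; we call it {\em real}.

Let $\Sigma \subset \Rep (\beta )$ be the open set of simple modules. By Lemma~\ref{excess} all its components have dimension $\beta \cdot \beta +1$. Each isomorphism class in $\Sigma$ has dimension $\beta \cdot \beta -1$. This proves part 1).

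Formula (\ref{ext}) has two further consequences. First, a real simple module has no self-extensions and is determined by its dimension. Second, a module $T\in \Sigma$ has no extensions, in either direction, with any simple module not isomorphic to it. So every module splits as
\begin{equation}\label{split}
X=X_T\oplus X^T,
\end{equation}
where all composition factors of $X_T$ are isomorphic to $T$ and none of those of $X^T$ is. Call $X$ {\em isotypic} if $X=X_T$ for some $T\in \Sigma$.

\subsection{Two dimension estimates}

The method of the next proof, which is to remove the top of a module, follows \cite{CB4}.

\begin{lm}\label{count}
Let $\gamma =l\beta$. In $\Rep (\gamma )$ the modules with only real composition factors form a set of dimension at most $\gamma \cdot \gamma$. The isotypic modules form a set of dimension at most $\gamma \cdot \gamma +1$.
\end{lm}

{\em Proof:} $1^0$. For any $\eta$ and any constructible set ${\cal Y}\subset \Rep (\eta )$ put
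\[ \Delta ({\cal Y})=\dim {\cal Y}-\eta \cdot \eta +(\eta ,\eta )/2.\]
Let $S$ be a simple module of dimension $\sigma$. Let ${\cal Y}'\subset \Rep (\eta )$ be a constructible set on which $\hom (X',S)$ has the constant value $t'$. Let ${\cal Y}\subset \Rep (\eta +t\sigma )$ be the set of modules having a submodule isomorphic to a member of ${\cal Y}'$, with quotient isomorphic to $S^t$.

Such a module is given by the following data: a graded subspace ($t\,\eta \cdot \sigma$ parameters), the module structure on it, the structure on the quotient ($t^2\sigma \cdot \sigma -t^2$ parameters), and the off-diagonal blocks. By (\ref{cocycles}) the latter depend on $t\,\eta \cdot \sigma -t(\eta ,\sigma )+tt'$ parameters. For ${\cal Y}'$ closed under isomorphism, adding up gives
\begin{equation}\label{step}
\Delta ({\cal Y})\leq \Delta ({\cal Y}')+tt'-t^2\pi (\sigma ).
\end{equation}

$2^0$. Let $X\neq 0$ have only real composition factors. Choose a simple quotient $S$, put $t=\hom (X,S)$, and let $X'$ be the kernel of the resulting surjection $X\rightarrow S^t$. Since $\Ext ^1(S,S)=0$, one has $\Hom (X',S)=0$. For a given dimension of $X$ there are finitely many possible $S$ and $t$. By (\ref{step}) and induction, such modules form in every dimension a set with $\Delta \leq 0$. This is the first claim.

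$3^0$. Fix $T\in \Sigma$. Consider the modules $X=X_T$ whose radical filtration has the layers $T^{t_1},\ldots ,T^{t_r}$, all $t_i\geq 1$. For them $\hom ({\rm rad}\,X,T)=t_2$, where $t_2=0$ if $r=1$. Repeated use of (\ref{step}) gives
\[ \Delta \leq \sum _{i<r}t_it_{i+1}-\sum _it_i^2=-\frac 12\Big( t_1^2+t_r^2+\sum _{i<r}(t_i-t_{i+1})^2\Big) \leq -1.\]
So the pairs $(X,T)\in \Rep (\gamma )\times \Sigma$ with $X=X_T$ form a constructible set of dimension at most $(\gamma \cdot \gamma -1)+(\beta \cdot \beta +1)$. Its non-empty fibres over $\Rep (\gamma )$ have dimension $\beta \cdot \beta -1$. The second claim follows. \eop

\subsection{End of the proof of Proposition~\protect\ref{affine}}

Put $\gamma =l\beta$, and let $D_l\subset \Rep (\gamma )$ be the set of modules isomorphic to a direct sum of $l$ members of $\Sigma$.

$1^0$. The set $D_l$ is the image of the variety $\prod _vGL(\gamma _v)\times \Sigma ^l$, which has pure dimension $\gamma \cdot \gamma +l(\beta \cdot \beta +1)$. At a general point of any component the $l$ summands are pairwise non-isomorphic. The fibre through such a point is given by the orderings of the summands and by bases in them, so it has dimension $l\,\beta \cdot \beta$. Hence the closure $\overline{D}_l$ has pure dimension $\gamma \cdot \gamma +l$.

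It remains to show that the open set ${\cal U}=\Rep (\gamma )\setminus \overline{D}_l$ is empty. We use induction on $l$ and suppose that it is not.

$2^0$. If both summands in (\ref{split}) are non-zero, then their dimensions are smaller multiples of $\beta$, and $X\in \overline{D}_l$ by induction. So each member of ${\cal U}$ is isotypic or has only real composition factors. By Lemma~\ref{count},
\begin{equation}\label{upper}
\dim {\cal U}\leq \gamma \cdot \gamma +1.
\end{equation}
On the other hand $\dim {\cal U}>\gamma \cdot \gamma$ by Lemma~\ref{excess}, so ${\cal U}$ contains an isotypic module. For $l=1$ such a module lies in $D_1$, a contradiction. Let $l\geq 2$.

$3^0$. Put $\eta =(l-1)\beta$. Let ${\cal P}$ be the variety of pairs $(X,X')$, where $X\in {\cal U}$ and $X'\subset X$ is a submodule with simple quotient of dimension $\beta$. It is not empty by $2^0$. It is a homogeneous bundle over the variety of graded subspaces of dimension $\eta$, which has dimension $\eta \cdot \beta$.

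Its fibre is an open set of block upper-triangular modules. The diagonal blocks range over $\Rep (\eta )\times \Sigma$. By induction this variety has pure dimension $(\eta \cdot \eta +l-1)+(\beta \cdot \beta +1)$. The off-diagonal blocks have $2\,\eta \cdot \beta$ entries and are subject to $\eta \cdot \beta$ equations. Therefore
\[ \dim {\cal P}\geq \eta \cdot \eta +2\,\eta \cdot \beta +\beta \cdot \beta +l=\gamma \cdot \gamma +l.\]

$4^0$. Let $X$ lie in the image of ${\cal P}\rightarrow {\cal U}$. By $2^0$ one has $X=X_T$ for some $T$, and the fibre over $X$ is the projective space of $\Hom (X,T)$. If $\hom (X,T)\geq l$, then $X\cong T^l\in D_l$, which is excluded. So all fibres have dimension at most $l-2$. Hence $\dim {\cal U}\geq \gamma \cdot \gamma +2$, contrary to (\ref{upper}). \eop

\section{Solutions with the least centralizer}\label{secsharp}

\subsection{Proof of Theorem~\protect\ref{main}}

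We apply reflections to the simple modules of Proposition~\ref{affine}. When $\tau =0$, a reflection does not preserve simplicity. We need a weaker property which is preserved and which still implies strictness.

\begin{defi}
{\em A module $B\neq 0$ of dimension $\gamma$ with $(\gamma ,\gamma )=0$ is {\em adapted} if

i) $(\gamma ,\dv Y)>0$ for every submodule $Y\neq 0,B$;

ii) $(\dv R,\dv R)=0$ for every simple quotient $R$ of $B$.}
\end{defi}

Condition i) is a stability condition, and the compatibility of reflections with stability is well known, see e.g.\ \cite{Ya}.

\begin{lm}\label{adapted}
Let $B$ be adapted, of dimension $\gamma$, and let $(\gamma ,e_v)<0$. Then $y$ is injective at $v$, and $B'=F_vB$ is adapted.
\end{lm}

{\em Proof:} For $\tau \neq 0$ this follows from Lemma~\ref{refl}. Let $\tau =0$. Then $\Ker y$ is a proper submodule concentrated at $v$, so it is zero by i). Put $\gamma '=s_v\gamma$; then $(\gamma ',e_v)>0$.

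$1^0$. Let $Y'\neq 0,B'$ be a submodule of $B'$. Replacing $Y'_v$ by $x'(Y'_\oplus )$ gives a submodule $Y''\subset Y'$ with $\dv Y'=\dv Y''+ke_v$, $k\geq 0$. On $Y''$ the map $x'$ is surjective. Hence $Y''=F_vY$ for a submodule $Y\neq B$ of $B$, and
\[ (\gamma ',\dv Y')=(\gamma ,\dv Y)+k(\gamma ',e_v).\]
Both terms are non-negative. They do not both vanish, since $Y'\neq 0$. This proves i).

$2^0$. The map $\Coker y\rightarrow B_v$ induced by $x$, together with the identity at the other vertices, is a homomorphism $B'\rightarrow B$. Its kernel and cokernel are concentrated at $v$. The cokernel is zero by ii).

Let $R$ be a simple quotient of $B'$. It is not concentrated at $v$, because $x'$ is surjective. So the kernel of $B'\rightarrow B$ maps to zero in $R$, and $R$ is a quotient of $B$. This proves ii). \eop

Now let $\cC$ be good and $\kappa =0$. By Lemma~\ref{root}, $\alpha$ is an imaginary root, hence so is $\alpha /l$. Starting with $\alpha /l$, apply reflections which decrease the vector, as long as there are any, and change $\chi$ accordingly. The vectors stay positive, so the process stops at a vector $\beta$ as in Lemma~\ref{fund}, with $(\beta ,\beta )=0$. By the maximality of $l$, the vector $\beta$ is the least positive balanced multiple of $\delta$.

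Choose pairwise non-isomorphic simple modules $T_1,\ldots ,T_l$ of dimension $\beta$, using Proposition~\ref{affine}. They are adapted. By Lemma~\ref{adapted} we can apply the functors $F_v$ to them along the reversed sequence of vertices. We obtain adapted modules $B_1,\ldots ,B_l$ of dimension $\alpha /l$ for the initial $\chi$. The functors are fully faithful, so $\End B_i=\C$ and $\Hom (B_i,B_k)=0$ for $i\neq k$.

No non-zero submodule of $B_i$ vanishes at $0$. This follows from i), since $(\alpha ,e_v)\leq 0$ for $v\neq 0$. No non-zero quotient vanishes at $0$ either. This follows from ii), since the form is positive definite on the legs. By Lemma~\ref{dict} the $B_i$ are strict and define solutions for $\cC/l$.

Their direct sum is a solution for $\cC$ with centralizer $\C^l$. By (\ref{locdim}) and Lemma~\ref{excess}, the local dimension of $\cV(\cC)$ at this solution is at most $n^2+l$. The opposite inequalities are given by Theorem~\ref{bound}. \eop

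\subsection{An example with a non-commutative centralizer}

\begin{exa}\label{example}
{\em Consider the additive case with $p=3$ and $n=3l$, $l\geq 3$. Take diagonalizable classes whose eigenvalues have the multiplicities
\[ (2l,l),\qquad (2l,l),\qquad (2l,l),\qquad (l,l,l).\]
Assume (\ref{trace}) and $\xi _{1,1}+\ldots +\xi _{4,1}=0$. This tuple is good and $\kappa =0$. Since $\lambda _0=0$, there is a simple module $S$ of dimension $e_0$.

Put $\beta =\alpha /l-e_0$; then $(\beta ,e_0)=-1$. The steps of $\beta$ on the last leg are $(0,1,1)$. So $\beta$ is obtained from the root $\delta$ of $\tilde D_4$ by two reflections on this leg, and both have $\tau \neq 0$. Hence there are pairwise non-isomorphic simple modules $T_1,\ldots ,T_l$ of dimension $\beta$.

By (\ref{ext}) there is a non-split extension $0\rightarrow T_1\rightarrow E\rightarrow S\rightarrow 0$. For $i\geq 2$ the space $\Ext ^1(T_i,E)$ is one-dimensional. It embeds in $\Ext ^1(T_i,S)$, because $\Ext ^1(T_i,T_1)=0$. Take an extension
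\[ 0\rightarrow E\rightarrow Y\rightarrow T_2\oplus \ldots \oplus T_l\rightarrow 0\]
all of whose $l-1$ components are non-zero. The socle of $Y$ is $T_1$, which occurs only once in $Y$. So $\End Y=\C$ and $\Hom (S,Y)=0$. The embedding above gives $\Hom (Y,S)=0$.

The module $B=F_0Y$ has dimension $\alpha -e_0$. One has $\End B=\C$ and $\Hom (B,S)=0$. The space $\Hom (S,B)=\Ker x/\Ima y$ has dimension $-(\dv Y,e_0)=l-2$. Thus $\End (S\oplus B)\cong K_l$. No root supported on a leg is balanced, so all modules are strict, and $S\oplus B$ defines a solution for $\cC$.

Its centralizer has the least possible dimension $l$ and is not commutative. So both alternatives in part 3) of Theorem~\ref{bound} occur. By the argument in $1^0$ of the proof of Proposition~\ref{modules}, this solution is not a limit of direct sums of $l$ smaller solutions.}
\end{exa}

\end{document}
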